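\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Farthest Points on a Centrally Symmetric Convex Polyhedron:\\ A Proof from One Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On the surface of a centrally symmetric convex polyhedron, send each point to the points farthest from its antipode. Z.~Wang proved four theorems about this multivalued map: 1.~a periodic point is fixed; 2.~the limit points are exactly the fixed points; 3.~all orbits converge; 4.~the limits lie on finitely many hyperbolas. We give a short, self-contained proof of all four. It applies one strict inequality between distances twice, and needs no star unfolding, cut locus or Gauss--Bonnet formula.
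\end{abstract}

\section{Introduction}

For a point $p$ of a compact metric space $\Sigma$, let $F(p)$ be the set of points at maximal distance from $p$. The multivalued map $F$ is the farthest point map of $\Sigma$.

On a round sphere, $F$ is the antipodal map. Its study on other convex surfaces grew out of conjectures of Steinhaus (see C.~V\^\i lcu \cite{V}). J.~Rouyer \cite{R} described its piecewise structure on convex polyhedra, and Z.~Wang \cite{W} determined the long-term behavior of its iterates on the centrally symmetric ones. R.~Schwartz later computed the map on the regular octahedron and dodecahedron \cite{S1,S2}.

The aim of this note is a simpler proof of Wang's theorems. Throughout, $\Sigma$ is the boundary of a convex polyhedron in $\mathbb{R}^3$ symmetric about the origin, $\dist$ is its intrinsic metric, $\phi(p)=-p$, and $f=F\circ\phi$. We use the terminology of \cite{W}.

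\begin{definition}[Generalized Fixed and Periodic Points]
A point $p$ with $p\in f(p)$ is a generalized fixed point of $f$. A point $p$ with $p\notin f(p)$, but $p\in f^n(p)$ for some $n>1$, is a generalized periodic point of $f$.
\end{definition}

\begin{definition}[Orbit and Limit Set]
An orbit of $f$ is a sequence $\{p_n\}_{n\geq0}$ with $p_{n+1}\in f(p_n)$ for every $n$. Its limit points are the limits of its convergent subsequences. A point belongs to the limit set of $f$ if it is a limit point of some orbit.
\end{definition}

These are the results of \cite{W} that we prove:

\begin{theorem}\label{periodic}
No point of $\Sigma$ is a generalized periodic point of $f$.
\end{theorem}

\begin{theorem}\label{limit}
A point lies in the limit set of $f$ if and only if it is a generalized fixed point of $f$.
\end{theorem}

\begin{theorem}\label{converge}
All orbits of $f$ converge.
\end{theorem}

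\begin{theorem}\label{conic}
Finitely many algebraic curves of degree at most $2$ cover the limit set of $f$. In each face, they can be taken to be rectangular hyperbolas, possibly degenerating to pairs of perpendicular lines.
\end{theorem}

The note is organized as follows.

Section 2 contains the notation and three elementary lemmas.

Section 3 proves the inequality on which everything rests:
\[
\dist(p,\phi(q))<\max\{\dist(p,\phi(p)),\ \dist(q,\phi(q))\}\qquad\text{whenever }p\neq q.
\]
Applied to limits of consecutive points of an orbit, it gives Theorems \ref{periodic} and \ref{limit}.

Section 4 unfolds the shortest paths from a point to its antipode, which turns $\phi$ into glide reflections of the plane. The same inequality, applied to two points on opposite sides of a generalized fixed point, shows that their axes are not all parallel.

Section 5 deduces Theorems \ref{converge} and \ref{conic}.

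\subsection*{Previous results}

The crossing argument behind the inequality is due to Yu.~Nikonorov \cite{N}, who used it to show that the diameter is attained by a pair of antipodal points. From \cite{W} we keep the monotonicity of the radius, the representation of $\phi$ by glide reflections, and the passage from two nonparallel axes to hyperbolas and to convergence.

Our contribution is that this one inequality replaces the geometric apparatus of \cite{W}. There, Theorems \ref{periodic} and \ref{limit} rest on a decomposition into lunes, a count of their curvature, and Rouyer's bound on the angles at a farthest point \cite{R}. Theorems \ref{converge} and \ref{conic} also use the star unfolding with its nonoverlap theorem \cite{AO}, the subdivision of $\Sigma$ by the cut loci of all vertices, a holonomy computation, and a lower bound on the number of shortest paths to a farthest point. None of these appears below. Beyond plane geometry and compactness, we need only the Jordan curve theorem for polygons. Wang's construction also yields rational formulas for $f$ and a way to compute it, which we do not revisit. Further attributions are given in remarks.

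\section{Preliminaries}

We abbreviate $\phi(p)$ to $p'$. The map $\phi$ is an isometric involution of $\Sigma$ without fixed points. It reverses the orientation of $\Sigma$, since it reverses that of $\mathbb{R}^3$ and takes outward normals to outward normals.

\subsection{Radius}

\begin{definition}[Twisted Distance and Radius]
For $p,q\in\Sigma$, put
\[
D(p,q)=\dist(p,q')=\dist(p',q),\qquad d(p)=\max_{q\in\Sigma}D(p,q).
\]
The number $d(p)$, which is the largest distance from $p$, is the radius at $p$.
\end{definition}

The function $D$ is symmetric and $1$-Lipschitz in each variable, so $d$ is $1$-Lipschitz too. By definition, $q\in f(p)$ means that $D(p,q)=d(p)$. In particular, the generalized fixed points are the solutions of $D(p,p)=d(p)$.

\begin{lemma}\label{radius}
For every orbit $\{p_n\}$ of $f$, the sequence $d(p_n)$ converges.
\end{lemma}

\begin{proof}
It is bounded, and $d(p_n)=D(p_n,p_{n+1})=D(p_{n+1},p_n)\leq d(p_{n+1})$.
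\end{proof}

\subsection{Distance Minimizers}

A \emph{distance minimizer}, or \emph{minimizer}, is a shortest path between two points of $\Sigma$. Let $\mathscr{C}$ be the finite set of vertices. The surface $\Sigma\setminus\mathscr{C}$ is locally isometric to the plane, and minimizers are straight in it.

\begin{lemma}\label{branch}
\textup{(1)} No interior point of a minimizer is a vertex.

\textup{(2)} Two minimizers of equal length that begin with a common arc coincide.

\textup{(3)} Two different minimizers with the same endpoints have no other common point.
\end{lemma}

\begin{proof}
(1) The total angle at a vertex is less than $2\pi$. A path through it makes an angle less than $\pi$ on one side, and can be shortened on that side.

(2) By (1), the two paths could only part at a flat point, and straight lines do not branch.

(3) Otherwise, follow the first path up to an interior common point, and the second from there on. The result is a minimizer that begins like the first and ends like the second. By (2), it equals both.
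\end{proof}

\begin{lemma}\label{cross}
For any $p,q\in\Sigma$, some minimizer from $p$ to $p'$ meets some minimizer from $q$ to $q'$.
\end{lemma}

\begin{proof}
If $g$ is a minimizer between $p$ and $p'$, then so is $\phi(g)$. They differ, since $\phi$ does not fix the midpoint of $g$. By Lemma \ref{branch}(3), $\gamma=g\cup\phi(g)$ is a simple closed polygon, so it separates $\Sigma$ into a left and a right side. The map $\phi$ slides $\gamma$ along itself by half its length, preserving its direction. As $\phi$ reverses the orientation of $\Sigma$, it exchanges the two sides. Hence every path from $q$ to $q'$ meets $g$ or $\phi(g)$.
\end{proof}

\begin{remark}
Lemma \ref{radius} is in \cite{W}, Lemma \ref{branch} is classical \cite{A}, and Lemma \ref{cross} is a step in the proof of Theorem 1 of \cite{N}.
\end{remark}

\section{Proof of Theorem \ref{periodic} and Theorem \ref{limit}}

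\subsection{The Inequality}

\begin{lemma}\label{key}
If $D(p,q)\geq D(p,p)$ and $D(p,q)\geq D(q,q)$, then $p=q$.
\end{lemma}

\begin{proof}
Put $L=D(p,q)$. By Lemma \ref{cross}, there are minimizers $g$ from $p$ to $p'$ and $h$ from $q$ to $q'$ with a common point $z$. Switching from $g$ to $h$ at $z$ gives two paths
\[
p\to z\to q'\qquad\text{and}\qquad p'\to z\to q.
\]
The endpoints of each are at distance $L$, so each has length at least $L$. Their total length equals that of $g$ and $h$, each of which has length at most $L$ by hypothesis. Therefore all four paths are minimizers of length $L$.

If $z\neq p$, the first path begins with an arc of $g$, so $q'=p'$ by Lemma \ref{branch}(2). If $z=p$, the second path has length $L+\dist(p,q)$, so again $p=q$.
\end{proof}

\begin{remark}
This is the exchange of paths in \cite{N}, completed by the absence of branching. The special case where $D(p,q)$ is the diameter is due to V\^\i lcu \cite[Proposition 6]{V}, and the case $D(p,q)=d(p)=d(q)$ to Wang \cite[Lemma 3.2]{W}. In Section 4 it will matter that Lemma \ref{key} does not require any point to be farthest from another.
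\end{remark}

\subsection{Limit Points are Generalized Fixed Points}

\begin{lemma}\label{orbit}
Let $\{p_n\}$ be an orbit of $f$, and let $L=\lim d(p_n)$. Then $\dist(p_n,p_{n+1})\to0$, and each limit point of the orbit is a generalized fixed point with radius $L$.
\end{lemma}

\begin{proof}
Let $(p,q)$ be the limit of any convergent subsequence of the pairs $(p_n,p_{n+1})$. Since $D(p_n,p_{n+1})=d(p_n)$, continuity gives $D(p,q)=d(p)=d(q)=L$. Now $D(p,p)\leq d(p)$ and $D(q,q)\leq d(q)$, so Lemma \ref{key} gives $p=q$. Thus $D(p,p)=d(p)=L$. Both claims follow by compactness of $\Sigma\times\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{periodic} and \ref{limit}]
If $p\in f^n(p)$ for some $n\geq1$, then some orbit visits $p$ infinitely often, so $p$ is in the limit set. If $p$ is in the limit set, then $p\in f(p)$ by Lemma \ref{orbit}. These two implications contain both theorems.
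\end{proof}

\section{Unfolding and a Coordinate Representation of $\phi$}

\subsection{Unfolding along a Minimizer}

To each edge we associate a \emph{chart}: the union of the open edge and the two adjacent open faces, laid flat in the plane once and for all. These finitely many open sets cover $\Sigma\setminus\mathscr{C}$. In this section we fix a chart $U$ and regard it as a subset of $\mathbb{R}^2$.

Let $x\in U$, and let $g$ be a minimizer from $x$ to $x'$. It is an embedded straight segment in $\Sigma\setminus\mathscr{C}$, so a thin open neighborhood $N_g$ of $g$ unfolds onto an open rectangle. That is, there is a locally isometric homeomorphism $u_g$ from $N_g$ onto a rectangle, which we take to be the identity near $x$. Near $x$, the map $u_g\circ\phi$ is the restriction of a unique orientation-reversing isometry $I_g$ of $\mathbb{R}^2$.

Every such isometry is a \emph{glide reflection}: the reflection in a line, its \emph{axis}, followed by a translation (possibly zero) along that line.

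\begin{lemma}\label{unfold}
\textup{(1)} The set $\mathcal{I}_U$ of all the maps $I_g$, for all $x\in U$, is finite.

\textup{(2)} Fix $x\in U$. For all $p,q$ close enough to $x$,
\[
D(p,q)=\min_g\|p-I_g(q)\|,
\]
where $g$ runs over the minimizers from $x$ to $x'$.
\end{lemma}

\begin{proof}
(1) The map $u_g$ lays down the faces traversed by $g$ one after another, each against the previous one along their common edge. The first is a face of $U$, in its given position, and the last is a face of $\phi(U)$. So $I_g$ is determined by this sequence of faces. No face is repeated, because the only minimizer between two points of a face is the straight segment in that face. Hence only finitely many sequences occur.

(2) A minimizer $g$ from $x$ to $x'$ is determined by its unfolding, the segment from $x$ to $I_g(x)$. By (1) there are finitely many, so for $p,q$ near $x$, every $N_g$ contains $p$ and $q'$, with $u_g(p)=p$ and $u_g(q')=I_g(q)$. A rectangle is convex, so the shortest path from $p$ to $q'$ inside $N_g$ has length $\|p-I_g(q)\|$.

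It remains to see that, for $p,q$ near $x$, a minimizer from $p$ to $q'$ lies in some $N_g$. Otherwise there would be a sequence of minimizers, each contained in no $N_g$, with endpoints tending to $x$ and $x'$. By the Arzel\`a--Ascoli theorem, a subsequence would converge uniformly to a minimizer $g$ from $x$ to $x'$. It would then eventually lie in $N_g$, a contradiction.
\end{proof}

\subsection{The Axes are not all Parallel}

Equal lines are counted as parallel.

\begin{lemma}\label{axes}
If $x\in U$ is a generalized fixed point of $f$, then there are minimizers $g,h$ from $x$ to $x'$ such that the axes of $I_g$ and $I_h$ are not parallel.
\end{lemma}

\begin{proof}
Suppose not. Choose Cartesian coordinates with origin $x$ in which all these axes are horizontal, so that
\[
I_g(\xi,\eta)=(\xi+b_g,\ c_g-\eta)
\]
for each minimizer $g$ from $x$ to $x'$. Put $x_t=(0,t)$. For small $s$ and $t$, Lemma \ref{unfold}(2) gives
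\[
D(x_s,x_t)=\min_g\sqrt{b_g^2+(s+t-c_g)^2},
\]
which depends only on $s+t$. Hence, for small $t\neq0$,
\[
D(x_t,x_t)=D(x,x_{2t})\leq d(x)=D(x,x)=D(x_t,x_{-t}).
\]
Replacing $t$ by $-t$ gives $D(x_{-t},x_{-t})\leq D(x_t,x_{-t})$ as well. Lemma \ref{key} now forces $x_t=x_{-t}$, which is false.
\end{proof}

\section{Proof of Theorem \ref{converge} and Theorem \ref{conic}}

For a glide reflection $I$, let $b_I$ be the length of its translation, and let $\ell_I$ be the signed distance to its axis. Then $\ell_I$ is an affine function with unit gradient, and $\|x-I(x)\|^2=b_I^2+4\ell_I(x)^2$.

Let $x$ be a generalized fixed point in a chart $U$. Every minimizer $g$ from $x$ to $x'$ has length $\|x-I_g(x)\|=d(x)$. By Lemma \ref{axes}, there are therefore $I,J\in\mathcal{I}_U$ with nonparallel axes such that
\begin{equation}\label{main}
b_I^2+4\ell_I(x)^2=d(x)^2=b_J^2+4\ell_J(x)^2.\tag{$*$}
\end{equation}
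By Lemma \ref{unfold}(1), only finitely many triples $(U,I,J)$ occur.

\subsection{Orbits of $f$ Converge}

\begin{proof}[Proof of Theorem \ref{converge}]
Let $\Omega$ be the set of limit points of an orbit $\{p_n\}$. By Lemma \ref{orbit}, they are generalized fixed points with one and the same radius $L$. When $d(x)=L$, equation \eqref{main} determines $\ell_I(x)$ and $\ell_J(x)$ up to sign. As the axes are not parallel, this leaves at most four points $x$ for each triple $(U,I,J)$. Since $\mathscr{C}$ is finite too, $\Omega$ is finite.

Choose $\epsilon>0$ such that distinct points of $\Omega$ are more than $3\epsilon$ apart. For large $n$, compactness puts $p_n$ within $\epsilon$ of a point of $\Omega$, and Lemma \ref{orbit} gives $\dist(p_n,p_{n+1})<\epsilon$. So this point of $\Omega$ is eventually independent of $n$. It is then the only limit point, and the orbit converges to it.
\end{proof}

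\subsection{The Limit Set Lies on Hyperbolas}

\begin{proof}[Proof of Theorem \ref{conic}]
By Theorem \ref{limit} and \eqref{main}, every point $x\notin\mathscr{C}$ of the limit set satisfies one of the finitely many equations
\[
4\bigl(\ell_I(x)-\ell_J(x)\bigr)\bigl(\ell_I(x)+\ell_J(x)\bigr)=b_J^2-b_I^2.
\]
The gradients of $\ell_I$ and $\ell_J$ are linearly independent unit vectors, so their difference and their sum are nonzero and perpendicular. The equation therefore defines a rectangular hyperbola, or two perpendicular lines if $b_I=b_J$. Finitely many more such curves cover $\mathscr{C}$.
\end{proof}

\begin{remark}
From equation \eqref{main} onward, the argument is a condensed form of Section 5 of \cite{W}.
\end{remark}

\end{document}
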